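\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conjecture}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\KR}{K_{\mathbb{R}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\Nm}{\mathrm{N}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\keywords{Covering radius, module lattices, quasi-cyclic codes, Kakeya problem, polynomial method}
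\subjclass[2020]{11H31 (primary), 52C17, 94B75 (secondary)}

\title[On the covering radius of random module lattices]{On the covering radius of random module lattices\\ and Kakeya sets over finite rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the covering radius of random lattices and codes that are modules over a large ring. For Haar-random module lattices of rank $t$ over a number field, we show that the covering radius with respect to any convex body is within a factor $1+O(\log t/t)$ of the volume bound. This proves the Gaussian heuristic for the covering radius whenever the rank tends to infinity, however slowly and however the field varies. The error term has the best order possible in a bound independent of the field. For bounded rank we obtain explicit constants, but not the predicted one. Over finite fields, we show that random quasi-cyclic codes of large index approach the sphere-covering bound for every circulant size. The proofs rest on a Kakeya estimate over finite quotients of Dedekind domains, obtained by running the method of multiplicities in a Lubin--Tate formal group.
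\end{abstract}
\maketitle

\section{Introduction}

A basic question in the geometry of numbers is how efficiently a lattice can cover space. The \emph{covering radius} of a lattice $L\subset\RR^n$ with respect to a convex body $B$ is
\[
\rho(L,B):=\min\{r>0: L+rB=\RR^n\}.
\]
If $L$ has covolume one and $B$ has volume one, then $\rho(L,B)\ge1$. According to the Gaussian heuristic, a typical lattice of covolume one has about $\vol S$ points in a reasonable set $S$, which predicts that $\rho(L,B)=1+o(1)$ in high dimension. This is a demanding form of the heuristic, because it concerns all translates of a body at once. For Haar-random lattices, Ordentlich, Regev and Weiss \cite[Theorem 1.2]{ORW} established it in the following strong form.

\begin{thm}\label{thm:ORW}
There are absolute constants $c_1,\dots,c_4>0$ with the following property. If $B\subset\RR^n$ is a convex body with $c_3n^2\le\vol B\le c_4n^3$, then a Haar-random lattice $L$ of covolume one satisfies
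\[
\PP(L+B\neq\RR^n)<c_1\exp(-c_2n^{-2}\vol B).
\]
\end{thm}

Specially constructed lattices give still thinner coverings \cite{LiLiu,OpenAI,Rogers}. These results do not apply to random \emph{module lattices}, that is, lattices stable under the ring of integers of a number field, since such lattices form a null set when the field is not $\QQ$. Module lattices yield dense sphere packings \cite{Venkatesh} and underlie much of lattice-based cryptography \cite{LS}. In both settings the degree of the field is typically far larger than the rank. Their shortest vectors have been analyzed by Gargava, Serban, Viazovska and Viglino \cite{GSVV}. To our knowledge, the Gaussian heuristic for their covering radius has remained open.

In this paper we prove it whenever the rank tends to infinity, with no hypothesis on the field. We then prove the corresponding statement for quasi-cyclic codes. Both results come from a single estimate for Kakeya sets over finite rings.

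\subsection{Module lattices}

Let $K$ be a number field of degree $d$ with ring of integers $\OK$, and put $\KR:=K\otimes_\QQ\RR$. Let $t\ge2$ and $n:=dt$, and fix a Lebesgue measure on $\KR^t\cong\RR^n$. A \emph{module lattice of rank $t$} is a lattice $L\subset\KR^t$ that is an $\OK$-submodule. Its determinant is the rank-one module $\det L:=\bigwedge^tL\subset\KR$.

By Steinitz's theorem, the module lattices with a given determinant $I$ form a single orbit
\[
X_I=\SL_t(\KR)\cdot(\OK^{t-1}\oplus I),
\]
and this orbit carries a unique invariant probability measure. By a \emph{random module lattice} we mean a sample from this measure, for an arbitrary fixed $I$. Our bounds are uniform in $I$ once the covolume is normalized. They therefore also hold for the Haar measure on all module lattices of covolume one, and on each Steinitz class.

Our main result is the following.

\begin{thm}\label{thm:main}
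Let $K$ be any number field of degree $d$, let $t\ge2$, and let $B\subset\KR^t$ be a convex body. A random module lattice $L$ of rank $t$ and covolume one satisfies
\[
\PP(L+B\neq\KR^t)\le\frac{(7t)^{2d}}{\vol B}.
\]
\end{thm}

The bound involves neither the discriminant of $K$ nor the splitting of its primes. Applying it to a dilate of volume $(49t^3)^d$ gives the Gaussian heuristic.

\begin{cor}\label{cor:radius}
If $\vol B=1$, then with probability at least $1-t^{-d}$,
\[
1\le\rho(L,B)\le(49t^3)^{1/t}=1+O\Big(\frac{\log t}{t}\Big).
\]
\end{cor}

No bound valid for all fields can have an error term of smaller order. Indeed, if $K=\QQ$ and $B$ is a ball, the theorem of Coxeter, Few and Rogers \cite{CFR} gives $\rho(L,B)^t\ge ct$ for every $L$, and so $\rho(L,B)\ge1+(1-o(1))\log t/t$.

The heuristic also predicts the number of lattice points in each translate of a larger body. We confirm this prediction on the exponential scale.

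\begin{thm}\label{thm:count}
For each $0<\varepsilon\le1$ there is a $t_0$, depending only on $\varepsilon$, such that the following holds for all $K$ and all $t\ge t_0$. Let $B\subset\KR^t$ be a convex body with $\vol B\ge e^{\varepsilon n}$, and let $L$ be a random module lattice of covolume one. Then, with probability at least $1-e^{-\varepsilon n/4}$,
\[
e^{-\varepsilon n}\vol B\le|L\cap(x+B)|\le e^{\varepsilon n}\vol B\qquad\text{for every }x\in\KR^t.
\]
\end{thm}

When the rank is fixed and the degree grows, we obtain a better constant than the one in Corollary~\ref{cor:radius}.

\begin{thm}\label{thm:fixed}
Fix $t\ge3$ and $\varepsilon>0$, and put $\rho_t:=t\,(t-1)^{1/t-1}$. Let $L$ be a random module lattice of rank $t$ and covolume one. Then
\[
\PP\big(\rho(L,B)>\rho_t+\varepsilon\big)\longrightarrow0\qquad\text{as }d\to\infty,
\]
uniformly over all fields of degree $d$ and all convex bodies $B$ of volume one.
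\end{thm}

For example, $\rho_3<1.89$, $\rho_8<1.46$ and $\rho_{16}<1.27$. By comparison, the mean value formula together with Rogers' half-covering lemma \cite{Rogers} gives the constant $2$. For the Euclidean ball, Magazinov's inequality \cite{Magazinov} lowers this to $\sqrt3$, which exceeds $\rho_t$ for all $t\ge5$. We do not reach the predicted constant in bounded rank, and we leave it as a conjecture.

\begin{conjecture}\label{conj:fixed}
For every fixed $t\ge2$, Theorem~\ref{thm:fixed} holds with $1$ in place of $\rho_t$.
\end{conjecture}

\subsection{Quasi-cyclic codes}

Let $R=\FF_q[x]/(x^m-1)$, and identify $R^t$ with $\FF_q^n$, where $n=mt$, by listing coefficients. A \emph{quasi-cyclic code of index $t$} is an $R$-submodule of $R^t$. A code with $k$ generators has rate at most $k/t$. By the sphere-covering bound, a code with Hamming covering radius at most $\delta n$, where $0<\delta<1-1/q$, has rate at least $1-H_q(\delta)$. Here $H_q$ is the $q$-ary entropy function.

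Random linear codes attain this bound asymptotically \cite{Blinovsky}. The usual proof first covers most of the space and then removes the remaining holes with about $\log n$ further generators. A quasi-cyclic code can afford these generators only if $t$ is much larger than $\log m$. We remove that restriction.

\begin{thm}\label{thm:codes}
Fix a prime power $q$, a number $0<\delta<1-1/q$, and $\varepsilon>0$. There are $c>0$ and $t_0$ such that the following holds for all $m\ge1$, $t\ge t_0$ and $k\ge(1-H_q(\delta)+\varepsilon)t$. With probability at least $1-e^{-ct}$, the code generated by $k$ independent uniform elements of $R^t$ has covering radius at most $\delta n$.
\end{thm}

Potukuchi and Zhang \cite{PZ} raised the covering problem for random quasi-cyclic codes of index two. That case is the analogue of Conjecture~\ref{conj:fixed}, and we do not settle it.

\subsection{Kakeya sets over finite rings}

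We follow the strategy of \cite{ORW}. One starts with a lattice that covers most of the space and enlarges it by a random plane of $p$-torsion points. A hole survives only if the original uncovered set contains a translate of that plane, and a Kakeya estimate shows that this is unlikely.

For module lattices, the plane must be a module over $\OK/\fa$, where the ideal $\fa$ has norm roughly $t^d$. A general number field need not have a prime ideal of this size. We therefore work over rings that may have many maximal ideals and nilpotents of high order.

\begin{defn}\label{def:kakeya}
Let $R$ be a finite commutative ring, and let $1\le k\le t$. Write $G(t,k)(R)$ for the set of images of $R^k\times\{0\}$ under $\GL_t(R)$. For $U\subseteq R^t$, put
\[
\alpha_k(U):=\frac{|\{W\in G(t,k)(R): x+W\subseteq U\text{ for some }x\in R^t\}|}{|G(t,k)(R)|}.
\]
\end{defn}

Set
\[
\beta_k(q,\ell):=\sum_{j=1}^{\ell}(q^j-q^{j-1})\,q^{-kj}.
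\]
Summing the series gives
\begin{equation}\label{eq:beta}
\beta_1(q,\ell)\le\ell,\qquad\qquad\beta_k(q,\ell)\le q^{1-k}\quad(k\ge2).
\end{equation}

\begin{thm}\label{thm:kakeya}
Let $A$ be a Dedekind domain with finite residue fields, let $\fa=\prod\fp^{\ell_\fp}$ be a nonzero proper ideal, and let $R=A/\fa$. For all $1\le k\le t$ and $U\subseteq R^t$,
\[
\alpha_k(U)\le\Gamma_k(\fa)\,\frac{|U|}{|R|^t},\qquad\text{where}\quad\Gamma_k(\fa):=\prod_{\fp\mid\fa}\big(1+2\beta_k(\Nm\fp,\ell_\fp)\big)^t.
\]
\end{thm}

For $k\ge2$ the constant is bounded independently of the exponents $\ell_\fp$, so ramification causes no loss.

When $R$ is a field, Theorem~\ref{thm:kakeya} is the estimate of \cite[Section 2.4]{ORW}, which builds on the method of multiplicities \cite{DKSS,KLSS}. A related bound is due to Hong, Liang and Shen \cite[Theorem 1.5]{HLS}. Both arguments control the proportion of directions along which a polynomial of low degree can vanish, and Lemma~\ref{lem:stability} below is our version of that step.

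To pass from fields to rings we use Arsovski's idea \cite{Arsovski} of embedding $\ZZ/p^\ell\ZZ$ in the roots of unity and applying a Schwartz--Zippel lemma for valuations. Salvatore \cite{Salvatore} brought Lubin--Tate theory into this method. Dhar \cite{Dhar1,Dhar2} proved maximal estimates over $\ZZ/N\ZZ$ and showed that Kakeya sets for planes in $\ZZ_p^t$ have positive measure. Our applications need all finite quotients of $A$, and they need the precise dependence on $t$ given above.

\subsection*{Notation}

A convex body is a compact convex set with nonempty interior; it need not be symmetric. We write $\Nm\fa=|A/\fa|$. The \emph{density} of a subset of a compact group is its normalized Haar measure. Implied constants in $O(\cdot)$ are absolute.

\subsection*{Organization}

Section~\ref{sec:kakeya} contains the proof of Theorem~\ref{thm:kakeya}. In Section~\ref{sec:covering} we derive Theorems~\ref{thm:main} and~\ref{thm:fixed} from it, and in Section~\ref{sec:count} we prove Theorem~\ref{thm:count}. Section~\ref{sec:codes} treats quasi-cyclic codes.

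\section{Kakeya sets over quotients of Dedekind domains}\label{sec:kakeya}

Most of the work in Theorem~\ref{thm:kakeya} concerns a prime power $\fa=\fp^\ell$. Let $\fo$ be the completion of $A$ at $\fp$, let $\pi$ be a uniformizer, and put
\[
q=\Nm\fp,\qquad R=\fo/\pi^\ell\fo,\qquad\beta=\beta_k(q,\ell).
\]
We shall embed $R$ in a local field, interpolate there, and reduce modulo the maximal ideal. The reduction forgets the position of a plane and remembers its direction.

We use the following facts from Lubin--Tate theory \cite[Theorems 1 and 2]{LT}.
\begin{itemize}
\item There are a commutative formal group law $X\oplus Y\in\fo[[X,Y]]$ and a ring homomorphism $a\mapsto[a]$ from $\fo$ to its endomorphism ring such that $[a](X)\equiv aX\pmod{X^2}$ and $[\pi](X)=\pi X+X^q$.
\item The monic polynomial $h:=[\pi^\ell]$ has degree $q^\ell$, is congruent to $X^{q^\ell}$ modulo $\pi$, and has simple roots.
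\item The roots of $h$ lie in the maximal ideal of the valuation ring $\fo'$ of its splitting field. Under $\oplus$ and $[\,\cdot\,]$ they form an $\fo$-module $\Lambda$ isomorphic to $R$.
\end{itemize}
Fix an isomorphism $\iota:R\to\Lambda$, and apply it to vectors coordinatewise. Let $\kappa$ be the residue field of $\fo'$.

Introduce variables $s=(s_1,\dots,s_k)$ of weight $1$ and $z=(z_1,\dots,z_t)$ of weight $q^\ell$. For $f\in\kappa[[s]][z]$, let $\nu(f)$ be the least weight of a monomial occurring in $f$. Then $\nu$ is a valuation. For each $v\in R^k$ choose a lift $\tilde v\in\fo^k$, put
\[
\varphi_v(s):=[\tilde v_1](s_1)\oplus\cdots\oplus[\tilde v_k](s_k),
\]
and let $w_v\in\kappa[[s]]$ be the reduction of $\varphi_v$.

Suppose that $v\ne v'$, and let $j<\ell$ be the largest integer with $v\equiv v'\pmod{\pi^j}$. We claim that
\begin{equation}\label{eq:separation}
\nu(w_v-w_{v'})=q^j.
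\end{equation}
Indeed, $w_v=w_{v'}\oplus y$, where $y$ is the reduction of $\bigoplus_i[\tilde v_i-\tilde v_i'](s_i)$. If $a$ has $\pi$-adic valuation $b$, then the reduction of $[a]$ has order $q^b$. The lowest-degree part of $y$ is therefore a nonzero linear combination of the monomials $s_i^{q^j}$. Since $(X\oplus Y)-X$ is $Y$ times a unit, \eqref{eq:separation} follows.

The first lemma says that a polynomial of degree $D$ seldom has valuation much larger than $D$ along a random direction.

\begin{lem}\label{lem:stability}
Let $Q\in\kappa[X_1,\dots,X_t]$ be nonzero and of degree at most $D$. Let $v(1),\dots,v(t)$ be independent uniform elements of $R^k$, and put $Y_i=w_{v(i)}+z_i$. Then
\[
\EE\big(\nu(Q(Y_1,\dots,Y_t))-D\big)_+\le\beta D.
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:stability}]
We use induction on $t$. For $t=0$ the polynomial is a nonzero constant and has valuation zero. For $t\ge1$, let $b$ be the degree of $Q$ in $X_t$, and let $Q_b$ be the coefficient of $X_t^b$. Thus $Q_b\neq0$ and $\deg Q_b\le D-b$.

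Condition on $Y'=(Y_1,\dots,Y_{t-1})$. We have $Q_b(Y')\ne0$, since it is a translate of the polynomial $Q_b(z_1,\dots,z_{t-1})$. Extend $\nu$ to an algebraic closure $\Omega$ of the fraction field of $\kappa[[s]][z_1,\dots,z_{t-1}]$. The formula
\[
\nu\Big(\sum_ic_iz_t^i\Big)=\min_i\big(\nu(c_i)+iq^\ell\big)
\]
defines a valuation on $\Omega[z_t]$ that agrees with $\nu$ on $\kappa[[s]][z]$. Factoring $Q(Y',X)=Q_b(Y')\prod_{i=1}^b(X-\xi_i)$ over $\Omega$, we obtain
\begin{equation}\label{eq:factor}
\nu(Q(Y',Y_t))=\nu(Q_b(Y'))+\sum_{i=1}^b\min\{\nu(w_{v(t)}-\xi_i),\,q^\ell\}.
\end{equation}

Fix $\xi\in\Omega$ and $1\le j\le\ell$. By \eqref{eq:separation} and the ultrametric inequality, all $v$ with $\nu(w_v-\xi)>q^{j-1}$ are congruent modulo $\pi^j$. They therefore have density at most $q^{-kj}$ in $R^k$. Hence
\[
\EE\big(\min\{\nu(w_{v(t)}-\xi),q^\ell\}-1\big)_+=\int_1^{q^\ell}\PP\big(\nu(w_{v(t)}-\xi)>\tau\big)\,d\tau\le\beta.
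\]
Now subtract $D-b$ from the first term on the right of \eqref{eq:factor}, and $1$ from each of the other $b$ terms. Taking positive parts and using the induction hypothesis, we get the bound $\beta(D-b)+\beta b=\beta D$.
\end{proof}

The second lemma shows that zeros on the grid $\Lambda^k$ merge into a zero of high order after reduction. We say that $G\in\fo'[[s]]$ vanishes to order at least $M$ at $\lambda\in\Lambda^k$ if $G(\lambda+s)$ has no terms of degree less than $M$.

\begin{lem}\label{lem:merge}
If $G\in\fo'[[s]]$ vanishes to order at least $M$ at every point of $\Lambda^k$, then its reduction $\overline G\in\kappa[[s]]$ satisfies $\nu(\overline G)\ge Mq^\ell$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:merge}]
Let $J$ be the ideal generated by $h(s_1),\dots,h(s_k)$. Since $h$ reduces to $X^{q^\ell}$, it suffices to prove that $G\in J^M$. By Weierstrass division in each variable, every element of $\fo'[[s]]$ is congruent modulo $J$ to a polynomial of degree less than $q^\ell$ in each variable. Iterating, we find polynomials $G_b$ of this kind with
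\[
G\equiv\sum_{|b|<M}G_b(s)\,h(s_1)^{b_1}\cdots h(s_k)^{b_k}\pmod{J^M}.
\]
Suppose that some $G_b$ is nonzero, and let $\mu<M$ be the least value of $|b|$ for which this happens. For $\lambda\in\Lambda^k$, the part of $G(\lambda+s)$ of degree $\mu$ is
\[
\sum_{|b|=\mu}G_b(\lambda)\prod_{i=1}^k\big(h'(\lambda_i)s_i\big)^{b_i},
\]
and it vanishes by assumption. The roots of $h$ are simple, so every $G_b$ with $|b|=\mu$ vanishes on $\Lambda^k$. Since $|\Lambda|=q^\ell$, these polynomials are zero, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kakeya}]
Assume first that $\fa=\fp^\ell$, and let $u$ be the density of $U$. We may suppose that $0<u<1$. We begin by showing that
\begin{equation}\label{eq:weak}
\alpha_k(U)\le\frac{\beta}{u^{-1/t}-1}.
\end{equation}

Fix $\theta$ with $u^{1/t}<\theta<1$, and put $D=\lfloor\theta q^\ell M\rfloor$. If $M$ is large, then
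\[
\binom{D+t}{t}>|U|\binom{M+t-1}{t}.
\]
Counting linear conditions, we find a nonzero polynomial $P$ in $t$ variables over the fraction field of $\fo'$, of degree at most $D$, that vanishes to order at least $M$ on $\iota(U)$. After scaling, $P$ has coefficients in $\fo'$ and its reduction $Q$ is nonzero.

Let $V$ be a uniformly random $t\times k$ matrix over $R$, with rows $v(1),\dots,v(t)$. Suppose that $x+VR^k\subseteq U$ for some $x\in R^t$. Define $\Phi=(\Phi_1,\dots,\Phi_t)$ by
\[
\Phi_i(s):=\iota(x_i)\oplus\varphi_{v(i)}(s)\in\fo'[[s]].
\]
For $a\in R^k$ we have $\Phi(\iota(a))=\iota(x+Va)\in\iota(U)$. Expand
\[
P(\Phi(s)+z)=\sum_bP^{(b)}(\Phi(s))\,z^b,
\]
where the $P^{(b)}$ are the Hasse derivatives of $P$. For $|b|<M$, the series $P^{(b)}(\Phi(s))$ vanishes to order at least $M-|b|$ on $\Lambda^k$. Moreover, $\Phi_i$ reduces to $w_{v(i)}$, because $\iota(x_i)$ lies in the maximal ideal. Lemma~\ref{lem:merge} therefore gives
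\[
\nu\big(Q(w_{v(1)}+z_1,\dots,w_{v(t)}+z_t)\big)\ge Mq^\ell.
\]
This inequality no longer involves $x$. By Lemma~\ref{lem:stability} and Markov's inequality,
\begin{equation}\label{eq:markov}
\PP(U\text{ contains a translate of }VR^k)\le\frac{\beta D}{Mq^\ell-D}\le\frac{\beta}{\theta^{-1}-1}.
\end{equation}

By the Smith normal form, $VR^k$ is contained in some $W\in G(t,k)(R)$. If $g\in\GL_t(R)$ is uniform and independent of $V$, then $gV$ has the same law as $V$, while $gW$ is uniform in $G(t,k)(R)$. So the left side of \eqref{eq:markov} is at least $\alpha_k(U)$. Letting $\theta\downarrow u^{1/t}$ proves \eqref{eq:weak}.

Next we make the bound linear in $u$ by taking random images of $U$, as in \cite{EOT,ORW}. Put $u_0=(1+2\beta)^{-t}$. We must show that $\alpha_k(U)\le u/u_0$, so we may assume that $u\le u_0$. Let $N=\lfloor u_0/u\rfloor$, and let $U^*=g_1U\cup\dots\cup g_NU$, where the $g_i\in\GL_t(R)$ are independent and uniform. The set $U^*$ has density at most $u_0$, so $\alpha_k(U^*)\le1/2$ by \eqref{eq:weak}. On the other hand, $\EE\,\alpha_k(U^*)\ge1-(1-\alpha_k(U))^N$. Thus
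\[
(1-\alpha_k(U))^N\ge\frac12\ge\Big(1+\frac1N\Big)^{-N},
\]
and hence $\alpha_k(U)\le1/(N+1)\le u/u_0$. This proves the theorem for prime powers.

Finally, let $\fa=\fa_1\fa_2$, where the factors are coprime and the theorem holds for each. Then $R=R_1\times R_2$, and a uniform element of $G(t,k)(R)$ is a product $W_1\times W_2$ of independent uniform elements. Let $U'$ be the set of $y\in R_2^t$ for which $\{x:(x,y)\in U\}$ contains a translate of $W_1$. Its expected density is at most $\Gamma_k(\fa_1)|U|/|R|^t$. If $U$ contains a translate of $W_1\times W_2$, then $U'$ contains a translate of $W_2$. Therefore
\[
\alpha_k(U)\le\Gamma_k(\fa_2)\,\Gamma_k(\fa_1)\,\frac{|U|}{|R|^t},
\]
and induction on the number of prime factors completes the proof.
\end{proof}

\section{A uniform covering theorem for random module lattices}\label{sec:covering}

We now derive Theorems~\ref{thm:main} and~\ref{thm:fixed}. The arithmetic input is Siegel's mean value formula \cite{Siegel} over number fields; see \cite{Weil,Kim}. If $L$ is a random module lattice of covolume $c$, if $1\le j<t$, and if $f\ge0$ is measurable on $(\KR^t)^j$, then
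\begin{equation}\label{eq:siegel}
\EE\sum_{\substack{y_1,\dots,y_j\in L\\ \text{independent over }K}}f(y_1,\dots,y_j)=c^{-j}\int f.
\end{equation}
Only the case $j=1$ is needed in this section.

For a convex body $S$, let $u(L,S)$ be the density in $\KR^t/L$ of the complement of $L+S$. We need the standard second moment bound.

\begin{lem}\label{lem:second}
A random module lattice $L$ of covolume $c$ satisfies $\EE\,u(L,S)\le c/\vol S$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
Given $L$, choose $x$ uniformly in $\KR^t/L$, and let $N=|(x+L)\cap S|$. Then $\EE N=\vol S/c$. By \eqref{eq:siegel},
\[
\EE N^2=\frac1c\,\EE\sum_{y\in L}\vol(S\cap(S+y))=\EE N+(\EE N)^2.
\]
Chebyshev's inequality gives $\PP(N=0)\le1/\EE N$.
\end{proof}

Let $\fa$ be a nonzero ideal of $\OK$, and put $R=\OK/\fa$. The module $\fa^{-1}L/L$ is isomorphic to $R^t$, and the family of submodules corresponding to $G(t,k)(R)$ does not depend on the isomorphism. For $W$ in this family, let $L_W\subseteq\fa^{-1}L$ be its preimage. The next lemma is the usual invariance of Haar measure under Hecke correspondences; compare \cite[Section 2.1]{ORW}.

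\begin{lem}\label{lem:hecke}
Let $L$ be random in $X_I$, and let $W\in G(t,k)(R)$ be uniform. Then $L_W$ is random in $X_{\fa^{-k}I}$, and $[L_W:L]=(\Nm\fa)^k$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:hecke}]
Locally at each prime, $L_W$ is obtained from $L$ by dividing $k$ vectors of a basis by a generator of $\fa$. This gives the determinant and the index. The construction commutes with $\SL_t(\KR)$, so the law of $L_W$ is the unique invariant probability measure on $X_{\fa^{-k}I}$.
\end{proof}

Since $I$ is arbitrary, every random module lattice can be generated in this way. Both covering theorems follow from the next proposition by a choice of $\fa$ and $k$.

\begin{prop}\label{prop:cover}
Let $\fa\subset\OK$ be a nonzero proper ideal, put $a=(\Nm\fa)^{1/d}$, and let $1\le k\le t$. For every convex body $B$, a random module lattice $L$ of covolume one satisfies
\[
\PP(L+B\ne\KR^t)\le\frac{2\,\Gamma_k(\fa)\,a^{kd}\,(1+1/a)^n}{\vol B}.
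\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
By Lemma~\ref{lem:hecke} we may write $L=(L_0)_W$, where $L_0$ is random of covolume $a^{kd}$. By the same lemma with $k=t$, the lattice $L_1:=\fa^{-1}L_0$ is random of covolume $a^{kd-n}$. Thus $L_0\subseteq L\subseteq L_1$. Convexity gives
\[
B=B_1+B_2,\qquad\text{where}\quad B_1=\frac{a}{a+1}B,\quad B_2=\frac1{a+1}B.
\]
Put $\eta=a^{kd}(1+1/a)^n/\vol B$. Lemma~\ref{lem:second} shows that
\begin{equation}\label{eq:two}
\EE\,u(L_0,B_1)\le\eta,\qquad\EE\,u(L_1,B_2)\le\eta.
\end{equation}

Let $Z$ be the image in $\KR^t/L_1$ of the complement of $L+B_1$, and let $\zeta$ be its density. For $x\in\KR^t$, set
\[
U_x:=\{y\in L_1/L_0:x+y\notin L_0+B_1\}.
\]
The coset $x+L_1$ belongs to $Z$ exactly when $U_x$ contains a translate of $W$. The set $U_x$ does not depend on $W$, and its density averaged over $x$ is $u(L_0,B_1)$. Theorem~\ref{thm:kakeya} and Fubini's theorem therefore give
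\begin{equation}\label{eq:zeta}
\EE\,\zeta\le\Gamma_k(\fa)\,\eta.
\end{equation}

Suppose that some point $x$ lies outside $L+B$. Then $x-B_2$ is disjoint from $L+B_1$, so its image in $\KR^t/L_1$ is contained in $Z$. This image has density $1-u(L_1,B_2)$, and hence
\[
\zeta+u(L_1,B_2)\ge1.
\]
By \eqref{eq:two}, \eqref{eq:zeta} and Markov's inequality, this event has probability at most $(\Gamma_k(\fa)+1)\eta\le2\Gamma_k(\fa)\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a prime $p$ with $t\le p\le2t$, and take $\fa=p\OK$ and $k=2$. Then $a=p$. At most $d$ prime ideals divide $\fa$, and each has norm at least $p$. So \eqref{eq:beta} gives $\Gamma_2(\fa)\le(1+2/p)^n$, however $p$ splits or ramifies. By Proposition~\ref{prop:cover},
\[
\PP(L+B\ne\KR^t)\le\frac{2\,(p^2e^{3t/p})^d}{\vol B}.
\]
On $[1,2]$ the function $x^2e^{3/x}$ is at most $e^3<21$. The numerator is therefore at most $2(21t^2)^d\le(7t)^{2d}$.
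\end{proof}

In fixed rank it is better to use lines, provided that $\fa$ has few prime factors.

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Put $m=t-1\ge2$. Suppose first that some prime ideal satisfies $\Nm\fp\le m^{\sqrt d}$. Let $\fa=\fp^\ell$, where $\ell\ge1$ is maximal subject to $\Nm\fa\le m^d$. Then $\ell\le d\log_2m$, and by \eqref{eq:beta},
\[
m^{1-1/\sqrt d}\le a\le m,\qquad\Gamma_1(\fa)\le(1+2d\log_2m)^t.
\]
If there is no such prime ideal, let $\fa=m\OK$. Then $a=m$ and $\sum_\fp\ell_\fp\le\sqrt d$, so $\Gamma_1(\fa)\le e^{2t\sqrt d}$.

In either case $a\to m$ and $\Gamma_1(\fa)^{1/n}\to1$ as $d\to\infty$, uniformly in $K$. Consequently
\[
\big(2\,\Gamma_1(\fa)\,a^d(1+1/a)^n\big)^{1/n}\longrightarrow m^{1/t}(1+1/m)=\rho_t.
\]
It remains to apply Proposition~\ref{prop:cover}, with $k=1$, to the body $(\rho_t+\varepsilon)B$.
\end{proof}

\section{Lattice points in every translate}\label{sec:count}

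To prove Theorem~\ref{thm:count}, we split $L$ into cosets of a random sublattice. The lower bound then follows from Theorem~\ref{thm:main}. For the upper bound we count linearly independent tuples, as in the list-decoding argument of Zyablov and Pinsker \cite{ZP}.

\begin{lem}\label{lem:list}
Let $\varepsilon>0$, and let $t$ be sufficiently large in terms of $\varepsilon$. Let $L$ be a random module lattice of covolume one, and let $B$ be a convex body with $\vol B\le1$. With probability at least $1-2^{1-n}$, every translate of $B$ contains at most $e^{\varepsilon n/2}$ points of $L$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:list}]
Let $\Delta_j$ be Schneider's difference body \cite{Schneider}, which consists of the tuples $(y_1,\dots,y_j)$ such that $\{0,y_1,\dots,y_j\}$ lies in a translate of $B$. For each such tuple, the set of $x$ with $x,x+y_1,\dots,x+y_j\in(1+1/j)B$ contains a translate of $B/j$. Integrating over $\Delta_j$ gives
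\[
\vol\Delta_j\le j^n(1+1/j)^{n(j+1)}\le(e(j+1))^n.
\]
For $j=1$, the first inequality reads $\vol(B-B)\le4^n$.

Fix $j$ with $(2e(j+1))^{1/j}\le e^{\varepsilon/4}$. Take $t>j$ so large that $2\cdot17^{jd}\le e^{\varepsilon n/4}$ for all $d\geq 1$. By \eqref{eq:siegel} and Markov's inequality, both of the following hold with probability at least $1-2^{1-n}$:
\begin{enumerate}
\item[(i)] $L\cap\frac18(B-B)=\{0\}$;
\item[(ii)] $\Delta_j$ contains at most $(2e(j+1))^n$ tuples of $K$-independent vectors of $L$.
\end{enumerate}

Assume (i) and (ii), and suppose that $E=L\cap(x+B)$ has more than $e^{\varepsilon n/2}$ points. Fix $y_0\in E$. In the norm with unit ball $B-B$, the set $E-y_0$ lies in the unit ball and is $\frac18$-separated. By comparing volumes, a real subspace of dimension at most $jd$ contains at most $17^{jd}\le|E|/2$ of its points.

Choosing vectors one at a time, we therefore find at least $(|E|/2)^j$ tuples of $j$ vectors of $E-y_0$ that are independent over $K$. All of them lie in $\Delta_j$. Now (ii) gives $|E|\le2e^{\varepsilon n/4}\le e^{\varepsilon n/2}$, a contradiction.
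\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Write $v=\vol B$. For any integer $m\ge1$, Lemma~\ref{lem:hecke} with $\fa=m\OK$ and $k=1$ presents $L$ as a union of $m^d$ cosets of a random module lattice $L_0$ of covolume $m^d$.

For the lower bound, take $m=\lceil(ve^{-\varepsilon n})^{1/d}\rceil$, so that $ve^{-\varepsilon n}\le m^d\le2^dve^{-\varepsilon n}$. After rescaling, Theorem~\ref{thm:main} gives
\[
\PP(L_0+B\ne\KR^t)\le(98t^2)^de^{-\varepsilon n}\le e^{-\varepsilon n/2}
\]
for large $t$. Outside this event, every translate of $B$ meets each of the $m^d$ cosets.

For the upper bound, take $m=\lceil v^{1/d}\rceil$, so that $v\le m^d\le2^dv$. After rescaling, Lemma~\ref{lem:list} applies to $L_0$ and $B$. So for large $t$, with probability at least $1-2^{1-n}$, every translate of $B$ contains at most $m^de^{\varepsilon n/2}\le e^{\varepsilon n}v$ points of $L$.

The two failure probabilities add up to at most $e^{-\varepsilon n/4}$ when $t$ is large.
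\end{proof}

\section{The sphere-covering bound for quasi-cyclic codes}\label{sec:codes}

In this section $R=\FF_q[x]/(x^m-1)$. Most of the generators are used to cover almost every word, and the others remove the remaining holes through Theorem~\ref{thm:kakeya}.

\begin{proof}[Proof of Theorem~\ref{thm:codes}]
Write $H=H_q(\delta)$. We may assume that $\varepsilon<H$. Throughout, $t$ is large in terms of $q$, $\delta$ and $\varepsilon$. Put $k_1=\lfloor\varepsilon t/2\rfloor$ and $k_0=k-k_1$, so that $k_0\ge(1-H+\varepsilon/2)t$. The code is $C_0+W$, where $C_0$ is spanned by the first $k_0$ generators and $W$ by the other $k_1$.

We first construct a measure on the Hamming ball that is well spread modulo every ideal. For small $\gamma>0$, consider a random word with independent coordinates. Each coordinate is a uniform nonzero element with probability $\delta-\gamma$, and is zero otherwise. Call a string of length $N$ \emph{typical} if its weight lies in $[(\delta-2\gamma)N,\delta N]$. By continuity we can fix $\gamma$ so that every typical string of length $N$ has probability at most $q^{-(H-\varepsilon/4)N}$.

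Let $T\subseteq R^t$ be the set of words such that, for each $1\le j\le m$, the $tj$ coefficients of degree less than $j$ form a typical string. By Hoeffding's inequality, the complement of $T$ has probability at most $\sum_{j\ge1}2e^{-2\gamma^2tj}\le1/2$. Let $\mu$ be the law of the random word conditioned on $T$. It is supported on words of weight at most $\delta n$.

Let $g$ be a monic divisor of $x^m-1$ of degree $j\ge1$. Once the coefficients of degree at least $j$ are known, the class of a word modulo $g$ determines its other coefficients. Hence
\begin{equation}\label{eq:spread}
\mu(y+gR^t)\le2q^{-(H-\varepsilon/4)tj}\qquad\text{for all }y\in R^t.
\end{equation}

Let $U$ be the set of words at distance greater than $\delta n$ from $C_0$, and let $u$ be its density. For an additive character $\chi$ of $R^t$, put $\widehat\mu(\chi)=\sum_y\mu(y)\overline{\chi(y)}$. The function $y\mapsto[R^t:C_0]\,\mu(y+C_0)$ has mean one and vanishes on $U$. So Parseval's identity gives
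\[
u\le\sum_{\chi\ne1,\ \chi|_{C_0}=1}|\widehat\mu(\chi)|^2.
\]

For $\chi\neq1$, let $g_\chi$ be the monic generator of the ideal of all $r\in\FF_q[x]$ such that $\chi$ is trivial on $rR^t$. It is a nonconstant divisor of $x^m-1$. The characters $y\mapsto\chi(ry)$ form a group of order $q^{\deg g_\chi}$, so $\chi$ is trivial on $C_0$ with probability $q^{-k_0\deg g_\chi}$. If $\deg g=j$, then Parseval's identity on $R^t/gR^t$ and \eqref{eq:spread} give
\[
\sum_{\chi:\,g_\chi=g}|\widehat\mu(\chi)|^2\le q^{tj}\max_y\mu(y+gR^t)\le2q^{(1-H+\varepsilon/4)tj}.
\]
There are $q^j$ monic polynomials of degree $j$, and therefore
\begin{equation}\label{eq:holes}
\EE\,u\le2\sum_{j\ge1}q^{(1-\varepsilon t/4)j}.
\end{equation}

We turn to the last $k_1$ generators. They are linearly independent modulo every irreducible factor of $x^m-1$, except with probability at most
\begin{equation}\label{eq:free}
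\sum_{j\ge1}q^j\,q^{(k_1-t)j}\le\sum_{j\ge1}q^{(1-t/2)j}.
\end{equation}
Conditionally on this event, $W$ is uniform in $G(t,k_1)(R)$ and independent of $C_0$. By \eqref{eq:beta},
\[
\Gamma_{k_1}\big((x^m-1)\big)\le\exp\Big(2t\sum_{j\ge1}q^{(2-k_1)j}\Big)\le2.
\]

If a word $y$ is at distance greater than $\delta n$ from $C_0+W$, then $y+W\subseteq U$. By Theorem~\ref{thm:kakeya}, the conditional probability that such a word exists is at most $2\,\EE\,u$. The bounds \eqref{eq:holes} and \eqref{eq:free} are exponentially small in $t$ and do not depend on $m$, which proves the theorem.
\end{proof}

\end{document}
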